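\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Rational Weyl group elements and the birational classification of Deligne--Lusztig varieties}
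\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group over $\mathbb{F}_q$ with Coxeter number $h$. We show that every component of every Deligne--Lusztig variety of $G$, in a full or partial flag variety, is birational to $Y\times\PP^d$, where $Y$ and $d$ are read off from an oriented graph on the simple roots. For $q\geq h$ we prove that $Y$ is a point or a variety of general type, and this bound on $q$ is sharp. This decides rationality, stable rationality, separable unirationality and the Kodaira dimension for all these varieties. In particular, for a split group and $q \geq h$, the variety attached to a Weyl group element $u$ is irreducible and rational exactly when $u$ is rational in the sense introduced by Voloshyn in his study of normal forms.
\end{abstract}

\tableofcontents

\section{Introduction}
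Let $G$ be a simple, simply connected algebraic group over an algebraic closure $\Bbbk$ of $\mathbb{F}_q$, and let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure on $G$, split or not. Choose $F$-stable opposite Borel subgroups $\B_\pm$ with unipotent radicals $\N_\pm$, and let $W$ be the Weyl group of the torus $\B_+\cap\B_-$. To an element $u\in W$ with a representative $\overline{u}$, P.~Deligne and G.~Lusztig \cite{dl} attached the smooth variety
\begin{equation*}
X(u):=\{g\B_+\in G/\B_+ \mid g^{-1}F(g)\in\B_+\overline{u}\B_+\}
\end{equation*}
of dimension $\ell(u)$. This paper is about the following question.

\begin{problem}\label{problem}
For which $u\in W$ is $X(u)$ a rational variety? What is its birational type when it is not?
\end{problem}

The $\ell$-adic cohomology, through which these varieties are usually studied, does not answer the question, as the next example shows.

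\begin{example}\label{e:intro}
Let $G=\SL_4$ be split, and compare the Coxeter elements $s_1s_2s_3$ and $s_2s_1s_3$. The variety $X(s_1s_2s_3)$ consists of flags of the form
\begin{equation*}
\langle v\rangle\subset\langle v,Fv\rangle\subset\langle v,Fv,F^2v\rangle .
\end{equation*}
It is Drinfeld's open subset of $\PP^3$, so it is rational. The variety $X(s_2s_1s_3)$ consists of flags of the form
\begin{equation*}
L\cap FL\subset L\subset L+FL .
\end{equation*}
It is open in the threefold of planes $L\subset\Bbbk^4$ with $L\cap FL\neq0$. In Pl\"ucker coordinates this threefold is a nodal complete intersection of type $(2,q+1)$ in $\PP^5$, with canonical sheaf $\Oo(q-3)$. It is therefore of general type for $q\geq4$. Nevertheless, $\langle v\rangle\mapsto\langle v,Fv\rangle$ is a universal homeomorphism between the two varieties.
\end{example}

Our starting point is that the same two elements are told apart by a problem in characteristic zero. M.~Gekhtman, M.~Shapiro and A.~Vainshtein \cite{gsv} built a generalized cluster structure from a factorization $g=nb\overline{u}n^{-1}$ of a generic matrix, where $u=s_1\cdots s_r$ and the factors $n\in\N_-$, $b\in\B_+$ depend rationally on $g$. Looking for analogs in other types, D.~Voloshyn \cite{vol} singled out a class of \emph{rational} Weyl group elements by an acyclicity condition. He proved that each of them gives such a factorization. He also found that the only rational Coxeter elements are $(s_1\cdots s_r)^{\pm1}$ in type $A_r$. We show that his condition governs Problem~\ref{problem}, and that the cycles which it forbids determine the birational type of $X(u)$ for all the remaining $u$.

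Earlier work on the birational geometry of Deligne--Lusztig varieties deals with small dimensions or with special families. For curves see J.~P.~Hansen \cite{jphansen}, and for surfaces see F.~Rodier \cite{rodier}. S.~H.~Hansen \cite{hansen} computed the canonical bundle of the standard compactification of $X(u)$ and found a family, with one member in each dimension, for which it is ample. We know of no earlier answer to Problem~\ref{problem} for arbitrary $u$, even in type $A$.

Here is an outline of the results. We attach to $u$ an oriented graph on the simple roots, and we let $J$ be the set of vertices from which no cycle can be reached. The projection $G/\B_+\to G/\Pa_J$ sends $X(u)$ to a Deligne--Lusztig variety $Y(u)$ in the partial flag variety, which we call the \emph{core}. For every $q$, this map is birationally a trivial fibration in projective spaces (Theorem~\ref{thm1}). When $q$ is at least the Coxeter number $h$, the components of the core are points or varieties of general type (Theorem~\ref{thm2}). This solves Problem~\ref{problem} for $q\geq h$, and the same theorems apply to Deligne--Lusztig varieties in partial flag varieties. We also prove that the torus coverings of $X(u)$ used in representation theory are of general type for all $u$ once $q\geq\max(h,3)$ (Theorem~\ref{thm3}).

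Several ingredients come from earlier work. The descent through a chain of parabolic subgroups in Section~\ref{s:unique} adapts the proof of \cite[Proposition~2.9]{vol}. The subset $K$ in Lemma~\ref{l:core} is the one that occurs in the work of R.~B\'edard \cite{bedard} and Lusztig \cite{lusztig}. The divisor formulas of Section~\ref{s:divisors}, which we rederive, go back to \cite[\S9]{dl} and \cite{hansen}.

Section~\ref{s:main} contains the definitions and the statements. Section~\ref{s:fibration} constructs the fibration, and Section~\ref{s:forms} constructs the pluricanonical forms.

\section{Main results}\label{s:main}
We write $\Pi=\Pi_+\sqcup\Pi_-$ for the root system, $\Delta$ for the set of simple roots, and $[\beta:\alpha]$ for the coefficient of $\alpha\in\Delta$ in a root $\beta$. A subset $A\subseteq\Delta$ determines a root subsystem $\Pi_A$, a subgroup $W_A$ with longest element $w_A$, and a parabolic subgroup $\Pa_A\supseteq\B_+$ with standard Levi subgroup $\Le_A$. We write $\U_A\subseteq\N_-$ for the unipotent radical of the opposite parabolic subgroup, and $w_0:=w_\Delta$.

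Let $\delta$ be the automorphism of the weight lattice such that $F$ maps the root subgroup of $\beta$ onto that of $\delta(\beta)$. It preserves $\Delta$, it satisfies $\delta(\mu)\circ F=q\mu$, and it is trivial when $G$ is split. For $u\in W$ we put
\begin{equation*}
\hat u:=u\circ\delta .
\end{equation*}
The Suzuki and Ree groups are not considered.

\subsection{The core of a Deligne--Lusztig variety}

\begin{definition}\label{d:graph}
For $u\in W$, let $Q(u)$ be the oriented graph with vertex set $\Delta$ and with an arrow $\alpha\to\alpha'$ whenever $[\hat u(\alpha):\alpha']>0$. Loops are allowed and count as cycles. Let $J(u)\subseteq\Delta$ be the set of vertices at which no infinite oriented path starts. We call $u$ \emph{rational} if $J(u)=\Delta$, that is, if $Q(u)$ has no oriented cycle.
\end{definition}

\begin{proposition}\label{p:compare}
If $\delta=\id$, then $u$ is rational if and only if it is rational in the sense of \cite[Definition~2.6]{vol}.
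\end{proposition}

A pair $(I,u)$ with $I\subseteq\Delta$ and $u\in W$ is \emph{admissible} if $u$ is the longest element of $W_IuW_{\delta(I)}$. Equivalently, $\hat u(\alpha)<0$ and $\hat u^{-1}(\alpha)<0$ for all $\alpha\in I$. The Deligne--Lusztig varieties in $G/\Pa_I$ are
\begin{equation*}
X_I(u):=\{g\Pa_I \mid g^{-1}F(g)\in\Pa_I\overline{u}\Pa_{\delta(I)}\},\qquad (I,u)\text{ admissible}.
\end{equation*}
Thus $X(u)=X_\emptyset(u)$. The Lang map $g\mapsto g^{-1}F(g)$ is an \'etale Galois covering of $G$ with group $G^F$. Hence $X_I(u)$ is smooth of pure dimension $\ell(u)-\ell(w_I)$, and $G^F$ permutes its components transitively.

\begin{definition}\label{d:core}
Let $u\in W$ and $J:=J(u)$. Let $x$ be the shortest and $w=w_Jx$ the longest element of the coset $W_Ju$. The \emph{core} of $u$ is the variety
\begin{equation*}
Y(u):=X_J(w)\subseteq G/\Pa_J .
\end{equation*}
\end{definition}

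The pair $(J,w)$ is admissible by Lemma~\ref{l:core}, and $\dim Y(u)=\ell(x)$. If $(I,u)$ is admissible, then no arrow of $Q(u)$ starts in $I$. So $I\subseteq J$, and the projection $G/\Pa_I\to G/\Pa_J$ maps $X_I(u)$ to $Y(u)$.

\begin{theorem}\label{thm1}
Let $q$ be arbitrary, let $(I,u)$ be admissible, and set
\begin{equation}\label{eq:d}
d:=\ell(u)-\ell(w_I)-\ell(x).
\end{equation}
Every component $X$ of $X_I(u)$ dominates a component $Y$ of $Y(u)$, and $X$ is birational over $Y$ to $Y\times\PP^d$.
\end{theorem}

\begin{example}
In split type $A_3$, thirteen elements involve all three simple reflections.
\begin{itemize}
\item The graph of $x=s_2s_1s_3$ has arrows from $\alpha_2$ to all three vertices and no other arrows, so $J=\{\alpha_1,\alpha_3\}$. The four elements of $W_Jx$ have the same core. It is open in the threefold of Example~\ref{e:intro}.
\item The graph of $x=s_1s_3s_2$ has arrows $\alpha_1\rightleftarrows\alpha_3$ and $\alpha_1\to\alpha_2\leftarrow\alpha_3$, so $J=\{\alpha_2\}$. The two elements of $W_Jx$ have the same core. It is open in the threefold of pairs of a line $l$ and a hyperplane $H$ in $\Bbbk^4$ with $l\subset H$, $Fl\subset H$ and $l\subset FH$.
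\item The other seven elements are rational, and their core is a point.
\end{itemize}
\end{example}

\subsection{Solution of Problem~\ref{problem}}

We use a definition of general type that does not need resolution of singularities. Let $X$ be an irreducible variety with function field $E$. A \emph{model} of $X$ is a smooth irreducible variety, not necessarily complete, with function field $E$. For $n\geq0$ and $m\geq1$, let $R^{n,m}(X)$ be the space of elements of $(\Omega^n_{E/\Bbbk})^{\otimes m}$ that are regular on every model. If $X$ has a complete model, this is the space of global sections of $(\Omega^n)^{\otimes m}$ on that model.

We say that $X$ is \emph{of general type} if, for $n=\dim X$ and some $m$, the space $R^{n,m}(X)$ is nonzero and $E$ is algebraic over the field generated by the ratios of its nonzero elements. With this convention a point is of general type.

\begin{theorem}\label{thm2}
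Let $q\geq h$ and $u\in W$. Every component $Y$ of the core $Y(u)$ is of general type. More precisely, for some $m$ the ratios of nonzero elements of $R^{\dim Y,m}(Y)$ generate $\Bbbk(Y)$.
\end{theorem}

\begin{corollary}\label{c:classification}
Let $q\geq h$, let $X$ be a component of $X_I(u)$, and let $d$ be given by \eqref{eq:d}.
\begin{enumerate}[1)]
\item If $d=0$, then $X$ is of general type. If $d>0$, then $X$ is ruled.
\item The variety $X$ is rational if and only if it is stably rational, if and only if it is separably unirational, if and only if $u\in W_{J(u)}$.
\item Two such varieties are stably birational if and only if the components of their cores are birational. If in addition they have the same dimension, they are birational.
\end{enumerate}
\end{corollary}

In particular, no Kodaira dimension other than $-\infty$ and $\dim X$ occurs. The next statement relates rationality to a normal form for Frobenius-twisted conjugation.

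\begin{corollary}\label{c:rational}
For $q\geq h$ and $u\in W$, the following conditions are equivalent:
\begin{enumerate}[i)]
\item The element $u$ is rational;
\item The variety $X(u)$ is irreducible and rational;
\item The variety $X(u)$ is irreducible and separably unirational;
\item There are rational maps $N:G\dashrightarrow\N_-\cap\overline{u}\N_-\overline{u}^{-1}$ and $M:G\dashrightarrow\B_+\overline{u}\B_+$ with
\begin{equation*}
g=N(g)M(g)F(N(g))^{-1}\quad\text{for generic } g\in G.
\end{equation*}
\end{enumerate}
Condition i) implies the other three for every $q$.
\end{corollary}

The counts in \cite[Tables 1 and 2]{vol} thus acquire a geometric meaning. For $q\geq h$, the split groups $\SL_2,\dots,\SL_7$ have $1,3,7,25,89,379$ irreducible rational varieties $X(u)$, and the split group $E_6$ has $397$.

\begin{corollary}\label{c:types}
Let $q\geq h$.
\begin{enumerate}[1)]
\item Suppose that $\hat w_0=-\id$. This is the case in types $A_1$, ${}^2\!A_r$, $B_r$, $C_r$, $D_{2r}$, ${}^2\!D_{2r+1}$, ${}^2\!E_6$, $E_7$, $E_8$, $F_4$ and $G_2$. Then $X(u)$ is irreducible and rational only for $u=w_0$.
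\item Suppose that $G$ is split and $u$ is a Coxeter element. Then $X(u)$ is of general type, unless $G$ is of type $A_r$ and $u=(s_1\cdots s_r)^{\pm1}$.
\end{enumerate}
\end{corollary}

The second family of varieties introduced in \cite[\S1]{dl} consists of the finite \'etale coverings
\begin{equation*}
\widetilde X(u):=\{g\N_+ \mid g^{-1}F(g)\in\N_+\overline{u}\N_+\}\longrightarrow X(u).
\end{equation*}
For them no projective factor appears.

\begin{theorem}\label{thm3}
Let $q\geq\max(h,3)$. For every $u\in W$, all components of $\widetilde X(u)$ are of general type.
\end{theorem}

\begin{remark}
The bound $q\geq h$ cannot be replaced by $q\geq h-1$. For the unitary form of $\SL_n$, $n\geq3$, we have $h=n$, and the Fermat hypersurface of degree $q+1$ in $\PP^{n-1}$ is one of the varieties $X_I(u)$. If $q=h-1$, its canonical bundle is trivial, so it is neither ruled nor of general type. For $n=4$ and $q=2$ it is a cubic surface, and the corresponding $X(u)$ is rational although $u$ is not. In Theorem~\ref{thm3} the condition $q\geq3$ is needed as well: for $\SL_2$ and $q=2$, the curve $\widetilde X(w_0)$ has genus one. We do not classify the birational types of the cores for $q<h$.
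\end{remark}

\begin{remark}
The word ``separably'' cannot be omitted above, since the Fermat surface of degree $q+1$ is unirational \cite{shioda}. We do not decide which cores are inseparably unirational.
\end{remark}

\section{Construction of the fibration}\label{s:fibration}
Throughout this section $q$ is arbitrary.

\subsection{\texorpdfstring{The graph $Q(u)$}{The graph Q(u)}}
For $A\subseteq\Delta$, let $A^+$ be the set of endpoints of the arrows of $Q(u)$ that start in $A$. By linearity,
\begin{equation}\label{eq:plus}
\beta\in\Pi_A\cap\Pi_+,\quad \hat u(\beta)>0\quad\Longrightarrow\quad \hat u(\beta)\in\Pi_{A^+}.
\end{equation}
The sequence $A,A^+,A^{++},\dots$ reaches the empty set if and only if $A\subseteq J(u)$.

\begin{proof}[Proof of Proposition~\ref{p:compare}]
The definition in \cite{vol} is as follows. Put $\nu^{-1}:=\Pi_+$. For $k\geq0$, let $\nu^k$ be the set of positive roots of the form $u(\beta)$, where $\beta\in\Pi_+$ and $\beta\leq\gamma$ for some $\gamma\in\n u^{k-1}$. The element $u$ is rational if $\nu^k$ is empty for large $k$.

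Let $A_k\subseteq\Delta$ be the union of the supports of the roots in $\nu^k$. The roots $\beta$ allowed in the definition of $\nu^k$ include $A_{k-1}$, and they all lie in $\Pi_{A_{k-1}}$. By \eqref{eq:plus}, $A_k=A_{k-1}^+$. Since $A_{-1}=\Delta$, the claim follows.
\end{proof}

\begin{lemma}\label{l:core}
Let $J$, $x$, $w$ be as in Definition~\ref{d:core}. Let $K$ be the largest subset of $J$ with $\hat x(K)=K$, and set $v:=w_Kx$.
\begin{enumerate}[1)]
\item A simple root $\alpha$ satisfies $\hat w(\alpha)<0$ if and only if $\alpha\in J$. The pair $(J,w)$ is admissible.
\item For $\alpha\in J$, the root $\hat x^{-1}(\alpha)$ is positive, and the root $\hat x(\alpha)$ is negative or belongs to $J$.
\item The pair $(K,v)$ is admissible and $J(v)=J$. Consequently $Y(v)=Y(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of $Q(u)$ lies outside $J$ if and only if it has an arrow to a vertex outside $J$. Elements of $W_J$ do not change the coefficients of the simple roots outside $J$. Therefore, for every $y\in W_Ju$ and $\alpha\in\Delta$,
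\begin{equation}\label{eq:outside}
\alpha\notin J\quad\Longleftrightarrow\quad \hat y(\alpha)\in\Pi_+\setminus\Pi_J .
\end{equation}

1) Since $w$ is the longest element of its coset, $\hat w^{-1}$ sends the positive roots of $\Pi_J$ to negative roots. Hence $\hat w(\alpha)$ is never a positive root of $\Pi_J$. Both claims now follow from \eqref{eq:outside}.

2) The first claim holds because $x$ is the shortest element of its coset. If $\alpha\in J$ and $\hat x(\alpha)>0$, then \eqref{eq:outside} shows that $\hat x(\alpha)$ is a sum of elements of $J$. Applying $\hat x^{-1}$, we write the simple root $\alpha$ as a sum of positive roots. So the sum has only one term.

3) Admissibility follows from $\hat v(K)=-K$. By \eqref{eq:outside} with $y=v$, an infinite path of $Q(v)$ starts at each vertex outside $J$, and no arrow of $Q(v)$ leaves $J$. It remains to exclude a cycle inside $J$. No arrow starts in $K$, so such a cycle lies in $J\setminus K$. For $\alpha,\alpha'\in J\setminus K$ we have $[\hat v(\alpha):\alpha']=[\hat x(\alpha):\alpha']$, and by 2) this number is positive only if $\hat x(\alpha)=\alpha'$. The vertices of a cycle would thus form an $\hat x$-stable subset of $J\setminus K$, contrary to the choice of $K$.
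\end{proof}

\subsection{Uniqueness of a twisted normal form}\label{s:unique}
Fix $u\in W$. For $A\subseteq\Delta$, set
\begin{equation*}
\V_A:=\N_-\cap\overline{u}\N_-\overline{u}^{-1}\cap\Le_A .
\end{equation*}
This is the product of the root subgroups of the roots $-\beta$ with $\beta\in\Pi_A\cap\Pi_+$ and $u^{-1}(\beta)>0$. Write $u=ay$, where $a\in W_A$ and $y$ is the shortest element of $W_Au$. Then
\begin{equation}\label{eq:dimV}
\dim\V_A=\ell(w_A)-\ell(a).
\end{equation}

Let $C:=\B_+\overline{u}\B_+/\B_+$ be the Schubert cell, and let $O:=\overline{u}\N_-\B_+/\B_+$, an open subset of $G/\B_+$. The group $\overline{u}\N_-\overline{u}^{-1}$ is the product of its intersections with $\N_-$ and $\N_+$. Hence the action map is an isomorphism
\begin{equation}\label{eq:chart}
\V_\Delta\times C\xrightarrow{\ \sim\ }O .
\end{equation}

\begin{lemma}\label{l:schubert}
For $A\subseteq\Delta$, let $S_A$ be the closure of $\Pa_A\overline{u}\B_+/\B_+$ in $G/\B_+$. Then
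\begin{equation*}
S_A\cap O=\V_A\cdot C\qquad\text{and}\qquad \B_+\overline{u}\Pa_{\delta(A)}/\B_+\subseteq S_{A^+}.
\end{equation*}
\end{lemma}

\begin{proof}
The variety $S_A\cap O$ is irreducible of dimension $\ell(w_A)+\ell(y)$, and it contains $\V_A\cdot C$. By \eqref{eq:dimV} and \eqref{eq:chart}, the latter set is closed in $O$ and has the same dimension. This proves the equality.

The group $\overline{u}(\N_-\cap\Le_{\delta(A)})\overline{u}^{-1}$ is generated by the root subgroups of the roots $-\hat u(\beta)$, $\beta\in\Pi_A\cap\Pi_+$. By \eqref{eq:plus}, it is contained in $\Pa_{A^+}$. Its orbit through $\overline{u}\B_+$ is dense in $\overline{u}\Pa_{\delta(A)}/\B_+$. The inclusion follows, because $S_{A^+}$ is closed and $\B_+$-stable.
\end{proof}

\begin{proposition}\label{p:unique}
Let $z\in\B_+\overline{u}\B_+$ and $n\in\V_{J(u)}$. If $n^{-1}zF(n)\in\B_+\overline{u}\B_+$, then $n=1$.
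\end{proposition}

\begin{proof}
Suppose that $n\in\V_A$ for some $A\subseteq\Delta$, and consider the point $p:=zF(n)\B_+$. By hypothesis, $p\in n\cdot C\subseteq O$. Since $F(n)\in\Pa_{\delta(A)}$, Lemma~\ref{l:schubert} gives
\begin{equation*}
p\in S_{A^+}\cap O=\V_{A^+}\cdot C .
\end{equation*}
The injectivity of \eqref{eq:chart} now shows that $n\in\V_{A^+}$. Starting from $A=J(u)$ and repeating this step, we arrive at $n\in\V_\emptyset=\{1\}$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm1}}{Proof of the fibration theorem}}
Set $J:=J(u)$. By Lang's theorem, there is $g\in G$ with $g^{-1}F(g)=\overline{u}$. Consider
\begin{equation*}
\Sigma:=\{n\in\U_I \mid n^{-1}\overline{u}F(n)\in\B_+\overline{u}\B_+\}.
\end{equation*}
The cell $\B_+\overline{u}\B_+$ is open in $\Pa_I\overline{u}\Pa_{\delta(I)}$. Hence $n\mapsto gn\Pa_I$ identifies $\Sigma$ with an open subset of $X_I(u)$. Let $\Sigma^\circ$ be the component of $\Sigma$ that contains $1$. Since $G^F$ is transitive on components, we may assume that $X$ is the component containing $\Sigma^\circ$.

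Admissibility gives $\V_I=\{1\}$, so $\V_J\subseteq\U_I\cap\Le_J$. We claim that the quotient map
\begin{equation*}
\psi:\Sigma^\circ\longrightarrow\U_I/\V_J
\end{equation*}
is birational onto its image.

First, $\psi$ is injective. If $n$ and $nn'$ lie in $\Sigma$ and $n'\in\V_J$, then Proposition~\ref{p:unique}, applied to $z=n^{-1}\overline{u}F(n)$ and $n'$, gives $n'=1$.

Second, $\psi$ is unramified at $1$. Let $\mathfrak{b}$ be the Lie algebra of $\B_+$. The tangent space to $\B_+\overline{u}\B_+$ at $\overline{u}$ is the right translate of $\mathfrak{b}+\Ad_{\overline{u}}\mathfrak{b}$. The differential of $F$ is zero, so
\begin{equation*}
T_1\Sigma\subseteq\mathfrak{b}+\Ad_{\overline{u}}\mathfrak{b}.
\end{equation*}
No root of $\V_J$ occurs on the right-hand side. Thus $T_1\Sigma$ meets the Lie algebra of $\V_J$ trivially. An injective and generically unramified morphism is birational onto its image, and the claim is proved.

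Now write $u=ax$ with $a\in W_J$. By \eqref{eq:dimV}, the quotient $(\U_I\cap\Le_J)/\V_J$ has dimension
\begin{equation*}
\bigl(\ell(w_J)-\ell(w_I)\bigr)-\bigl(\ell(w_J)-\ell(a)\bigr)=d .
\end{equation*}
It is an affine space, because $\U_I\cap\Le_J$ is the product of its root subgroups in any order. From $\U_I=\U_J\rtimes(\U_I\cap\Le_J)$ we obtain
\begin{equation*}
\U_I/\V_J\cong\U_J\times\mathbb{A}^d .
\end{equation*}
Identify $\U_J$ with an open subset of $G/\Pa_J$ by $n\mapsto gn\Pa_J$. The first coordinate of $\psi$ then becomes the projection $X_I(u)\to Y(u)$. So $\psi$ takes values in $Y\times\mathbb{A}^d$ for some component $Y$ of $Y(u)$. Finally,
\begin{equation*}
\dim\Sigma^\circ=\ell(u)-\ell(w_I)=\ell(x)+d=\dim(Y\times\mathbb{A}^d).
\end{equation*}
Hence $\psi$ is a birational map from $X$ to $Y\times\mathbb{A}^d$ over $Y$. \qed

\section{Pluricanonical forms}\label{s:forms}
For a weight $\mu$, let $\Oo(\mu):=G\times^{\B_+}\Bbbk_{-\mu}$. This line bundle on $G/\B_+$ is ample when $\mu$ is dominant and regular. Let $\rho_A$ be the half-sum of the positive roots of $\Pi_A$, and set $\rho:=\rho_\Delta$. The relative canonical bundle of $G/\B_+\to G/\Pa_A$ is $\Oo(-2\rho_A)$.

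\subsection{Preliminaries on regular forms}
The next lemma is standard for smooth complete varieties. We include a proof that does not use complete models.

\begin{lemma}\label{l:forms}
A dominant rational map $X'\dashrightarrow X$ of irreducible varieties induces a map $R^{n,m}(X)\to R^{n,m}(X')$, which is injective if the rational map is separable. For the projection $X\times\PP^d\to X$ it is bijective.
\end{lemma}

\begin{proof}
On a smooth variety, regularity can be checked along prime divisors. The valuation of a prime divisor on a model of $X'$ restricts to a valuation of $\Bbbk(X)$ that is trivial or has a residue field of transcendence degree $\dim X-1$. In the second case it is the valuation of a prime divisor on a normal variety birational to $X$ \cite[Ch.~VI, \S14]{zs}, and hence on the smooth locus of that variety. In both cases the local ring of the given divisor dominates a local ring of a model of $X$. Therefore pullbacks of elements of $R^{n,m}(X)$ are regular.

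Injectivity for separable maps is clear. For the last claim we may take $d=1$. If $U$ is a model of $X$, then
\begin{equation*}
\Omega^n_{U\times\PP^1}=(\Omega^n_U\boxtimes\Oo)\oplus(\Omega^{n-1}_U\boxtimes\Oo(-2)).
\end{equation*}
So every global section of the $m$th tensor power comes from a global section of $(\Omega_U^n)^{\otimes m}$.
\end{proof}

\subsection{Divisors on the compactification}\label{s:divisors}
Let $y\in W$ have a reduced decomposition $y=s_{\alpha_1}\cdots s_{\alpha_n}$ with $\alpha_i\in\Delta$. Let $\mathcal{Z}$ be the variety of sequences $(b_0,\dots,b_n)$ of points of $G/\B_+$ in which $b_{i-1}$ and $b_i$ have the same image in $G/\Pa_{\{\alpha_i\}}$. Let $\mathcal{D}_i\subset\mathcal{Z}$ be the divisor $b_{i-1}=b_i$. Define
\begin{equation*}
Z:=\{b_n=F(b_0)\}\subseteq\mathcal{Z},\qquad D_i:=\mathcal{D}_i\cap Z,\qquad D:=D_1+\dots+D_n .
\end{equation*}
The map $b_n$ is smooth on $\mathcal{Z}$ and on each intersection of the $\mathcal{D}_i$, while $F$ has zero differential. Thus $Z$ is smooth and projective, its normal bundle is the pullback of the tangent bundle of $G/\B_+$ by $b_n$, and $D$ has simple normal crossings. The map $b_0$ identifies $Z\setminus D$ with $X(y)$. This is the compactification of \cite[\S9]{dl}.

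The roots
\begin{equation*}
\beta_i:=\delta^{-1}s_{\alpha_n}\cdots s_{\alpha_{i+1}}(\alpha_i),\qquad 1\leq i\leq n,
\end{equation*}
are exactly the positive roots made negative by $\hat y$. Let $L(\mu)$ be the class of $b_0^*\Oo(\mu)$ on $Z$, and set
\begin{equation*}
D(\mu):=\sum_i\langle\mu,\beta_i^\vee\rangle D_i .
\end{equation*}
Both are extended linearly to rational weights.

\begin{lemma}\label{l:divisors}
For every integral weight $\mu$,
\begin{equation}\label{eq:divisors}
D(\mu)\sim L(q\mu-\hat y(\mu)),\qquad K_Z+D\sim L((q-1)\rho).
\end{equation}
\end{lemma}

\begin{proof}
We write line bundles additively. On $\mathcal{Z}$ we have
\begin{equation}\label{eq:rankone}
b_i^*\Oo(\mu)-b_{i-1}^*\Oo(s_{\alpha_i}\mu)\sim c\,\mathcal{D}_i,\qquad c:=\langle\mu,\alpha_i^\vee\rangle .
\end{equation}
It suffices to check this on the fiber square of $G/\B_+$ over $G/\Pa_{\{\alpha_i\}}$. Both sides have bidegree $(c,c)$ on the fibers $\PP^1\times\PP^1$, so they differ by a bundle from the base. That bundle is trivial, since both sides restrict to $\Oo(c\alpha_i)$ on the diagonal.

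Apply \eqref{eq:rankone} to the weight $s_{\alpha_{i+1}}\cdots s_{\alpha_n}\delta(\mu)$ and sum over $i$. The sum telescopes to
\begin{equation}\label{eq:telescope}
b_n^*\Oo(\delta(\mu))-b_0^*\Oo(\hat y(\mu))\sim\sum_i\langle\mu,\beta_i^\vee\rangle\mathcal{D}_i .
\end{equation}
Since $F^*\Oo(\delta(\mu))=\Oo(q\mu)$, restriction to $Z$ gives the first formula.

The map $b_n:\mathcal{Z}\to G/\B_+$ is a tower of $\PP^1$-bundles with relative tangent bundles $b_{i-1}^*\Oo(\alpha_i)$. By adjunction, $K_Z$ is the restriction of $-\sum_ib_{i-1}^*\Oo(\alpha_i)$. For $\mu=\rho$, relation \eqref{eq:rankone} reads
\begin{equation*}
\mathcal{D}_i-b_{i-1}^*\Oo(\alpha_i)\sim b_i^*\Oo(\rho)-b_{i-1}^*\Oo(\rho).
\end{equation*}
Summing over $i$ and restricting to $Z$ gives the second formula.
\end{proof}

\subsection{An inequality for heights}
For a root $\beta$, put $\hgt(\beta):=\langle\rho,\beta^\vee\rangle$. We have $\hgt(\beta)\geq1-h$, with equality for exactly one root. For $y\in W$, define the rational weight
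\begin{equation*}
\lambda_y:=(q-1)(q-\hat y)^{-1}\rho .
\end{equation*}
Expanding the inverse in a geometric series gives
\begin{equation}\label{eq:average}
\langle\lambda_y,\beta^\vee\rangle=\frac{q-1}{q}\sum_{k\geq0}q^{-k}\hgt\bigl(\hat y^{-k}(\beta)\bigr).
\end{equation}
This is a weighted average of the heights along the orbit of $\beta$. By \eqref{eq:divisors}, the canonical class of $Z$ is $\mathbb{Q}$-linearly equivalent to $\sum_i(\langle\lambda_y,\beta_i^\vee\rangle-1)D_i$. We therefore need to know when the average exceeds $1$. The definition of $J(u)$ is what makes this happen.

\begin{proposition}\label{p:heights}
Let $q\geq h$, and let $J$, $x$, $w$, $K$ be as in Lemma~\ref{l:core}. If $\beta\in\Pi_+\setminus K$ and $\hat w(\beta)<0$, then $\langle\lambda_x,\beta^\vee\rangle>1$.
\end{proposition}

\begin{proof}
Set
\begin{equation*}
t_k:=\hgt\bigl(\hat x^{-k}(\beta)\bigr)-1,\qquad T(\beta):=\sum_{k\geq0}t_kq^{-k}.
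\end{equation*}
By \eqref{eq:average}, we have to show that $T(\beta)>0$. The sequence $t_k$ is periodic, $t_0\geq0$, and $t_k\geq-h$ for all $k$. Hence
\begin{equation}\label{eq:tail}
\sum_{k\geq j}t_kq^{-k}>-\frac{h}{q^{j-1}(q-1)},\qquad j\geq1 .
\end{equation}
By statement 1) of Lemma~\ref{l:core}, the support of $\beta$ meets $J$.

\begin{description}
\item[Case $\hgt(\beta)\geq3$.] By \eqref{eq:tail}, $T(\beta)>2-h/(q-1)\geq0$.

\item[Case $\hgt(\beta)=2$ and $t_1\geq2-h$.] By \eqref{eq:tail},
\begin{equation*}
T(\beta)>1-\frac{h-2}{q}-\frac{h}{q(q-1)}\geq\frac2h-\frac1{h-1}\geq0 .
\end{equation*}

\item[Case $\hgt(\beta)=2$ and $t_1\leq1-h$.] Write $\beta^\vee=\alpha^\vee+\alpha'^\vee$ with $\alpha\in J$ and $\alpha'\in\Delta$. Since $\hat x^{-1}(\alpha)>0$, we have $t_1\geq\hgt(\hat x^{-1}(\alpha'))$. So $\hat x^{-1}(\alpha')$ is the unique root of height $1-h$.

Consequently, $t_k=-h$ forces $\hat x^{-(k-1)}(\beta)=\alpha'$, and then $k\geq2$ and $t_{k-1}=0$. Replace each such pair $(t_{k-1},t_k)=(0,-h)$ by $(1-h,1-h)$. This lowers the sum, because $h-1>1/q$. After the replacement all terms of the sequence are at least $1-h$, and by periodicity infinitely many of them equal $1$. Thus
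\begin{equation*}
T(\beta)>1-\frac{h-1}{q-1}\geq0 .
\end{equation*}

\item[Case $\hgt(\beta)=1$.] Here $\beta\in J\setminus K$. The root $\beta':=\hat x^{-1}(\beta)$ is positive, it is not in $K$, and $\hat w(\beta')=w_J(\beta)<0$. So $\beta'$ also satisfies the hypotheses of the proposition, and $T(\beta)=T(\beta')/q$.

If $\beta'$ is simple, we repeat this step. The process cannot continue indefinitely, for then the orbit of $\beta$ would be an $\hat x$-stable subset of $J\setminus K$. It ends at a root covered by one of the previous cases. \qedhere
\end{description}
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm2} (The core is of general type)}{The core is of general type}}
Keep the notation of Lemma~\ref{l:core}. Apply Theorem~\ref{thm1} to the admissible pair $(K,v)$. Its core is $Y(u)$, and $d=0$. We may therefore replace $Y$ by a component of $X_K(v)\subseteq G/\Pa_K$.

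Let $Z$ be the compactification of $X(v)$ from Section~\ref{s:divisors}. The variety $X(v)$ is open and dense in the preimage of $X_K(v)$ in $G/\B_+$. Let $Z^\circ$ be the component of $Z$ that lies over $Y$. Consider the divisor class
\begin{equation*}
H:=K_Z+L(2\rho_K).
\end{equation*}

\paragraph{Sections of $mH$ on $Z^\circ$ define elements of $R^{\dim Y,m}(Y)$.}
Let $U$ be a model of $Y$. After removing a closed subset of codimension at least two, we may assume that $U\dashrightarrow G/\Pa_K$ is a morphism. Set
\begin{equation*}
U':=U\times_{G/\Pa_K}G/\B_+ ,
\end{equation*}
with projections $\pi:U'\to U$ and $p:U'\to G/\B_+$. Then $U'$ is smooth and
\begin{equation*}
\pi^*\omega_U=\omega_{U'}\otimes p^*\Oo(2\rho_K).
\end{equation*}
There is a birational map $U'\dashrightarrow Z^\circ$ over $G/\B_+$. It is defined outside codimension two, because $Z^\circ$ is projective. So a section of $mH$ pulls back to a regular section of $\pi^*\omega_U^{\otimes m}$. Since $\pi_*\Oo_{U'}=\Oo_U$, this is a regular section of $\omega_U^{\otimes m}$.

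The resulting rational form on $Y$ does not depend on $U$, and the construction preserves ratios.

\paragraph{The class $H$ has enough sections.}
The map $\hat x$ fixes $\rho_K$ and preserves the orthogonal complement $K^\perp$, on which it agrees with $\hat v$. Since $\rho-\rho_K\in K^\perp$, it follows that $\lambda_x-\rho_K\in K^\perp$. Therefore $\hat v(\lambda_x)=\hat x(\lambda_x)-2\rho_K$, and
\begin{equation*}
q\lambda_x-\hat v(\lambda_x)=(q-1)\rho+2\rho_K .
\end{equation*}
By \eqref{eq:divisors}, we get $H\sim_{\mathbb{Q}}D(\lambda_x)-D$.

Let $\eta\in K^\perp$ be the sum of the fundamental weights indexed by $\Delta\setminus K$. Then $\Oo(\eta)$ comes from an ample bundle on $G/\Pa_K$. The weight $\eta':=(q-\hat x)^{-1}\eta$ lies in $K^\perp$, and $D(\eta')\sim_{\mathbb{Q}}L(\eta)$. For rational $\varepsilon>0$ we obtain
\begin{equation*}
H-\varepsilon L(\eta)\sim_{\mathbb{Q}}\sum_i\bigl(\langle\lambda_x,\beta_i^\vee\rangle-1-\varepsilon\langle\eta',\beta_i^\vee\rangle\bigr)D_i .
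\end{equation*}
If $\beta_i\in K$, the coefficient of $D_i$ is zero. Suppose that $\beta_i\notin K$. We have $\hat v(\beta_i)<0$, and lengths add in the factorization $w=(w_Jw_K)v$. Hence $\hat w(\beta_i)<0$, and Proposition~\ref{p:heights} shows that the coefficient of $D_i$ is positive for small $\varepsilon$.

Thus, for a sufficiently divisible $m$, the class $mH$ is the sum of an effective divisor and the pullback of a very ample class from $G/\Pa_K$. The ratios of its sections on $Z^\circ$ generate $\Bbbk(Y)$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:classification}]
By Theorems~\ref{thm1} and~\ref{thm2}, $X$ is birational to $Y\times\PP^d$, where $Y$ is of general type and has dimension $\ell(x)$. This gives 1).

If $u\in W_{J(u)}$, then $x=1$, so $Y$ is a point and $X$ is rational. Rationality implies stable rationality, which implies separable unirationality. If $X$ is separably unirational, then so is $Y$. By Lemma~\ref{l:forms}, $R^{n,m}(Y)=0$ for all $n\geq1$. Hence $Y$ is a point and $x=1$. This proves 2).

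By Lemma~\ref{l:forms}, $R^{n,m}(X\times\PP^k)=R^{n,m}(Y)$ for every $k$. So $\dim Y$ is the largest $n$ for which one of these spaces is nonzero. By Theorem~\ref{thm2}, $\Bbbk(Y)$ is generated by ratios of forms in the spaces with this $n$. Thus the stable birational class of $X$ determines the birational class of $Y$. Together with Theorem~\ref{thm1}, this gives 3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rational}]
Consider the morphism
\begin{equation*}
\mathcal{T}:\V_\Delta\times\B_+\overline{u}\B_+\to G,\qquad \mathcal{T}(n,z):=nzF(n)^{-1}.
\end{equation*}
It is \'etale, by \eqref{eq:chart} and the vanishing of the differential of $F$. Its source is irreducible. So condition iv) holds if and only if $\mathcal{T}$ is birational, if and only if $\mathcal{T}$ is an open immersion. If $u$ is rational, then $\mathcal{T}$ is injective by Proposition~\ref{p:unique}. Hence i) implies iv).

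Assume iv), and let $\Omega\subseteq G$ be the preimage of $X(u)$. The map
\begin{equation*}
\V_\Delta\times\Omega\to G,\qquad (n,g)\mapsto gn^{-1},
\end{equation*}
is the base change of $\mathcal{T}$ along the Lang map, so it is an open immersion. Therefore $\V_\Delta\times\Omega$ is irreducible and rational. It maps smoothly onto $X(u)$, which gives iii).

In particular, i) implies that $X(u)$ is irreducible, and then Theorem~\ref{thm1} gives ii). Clearly ii) implies iii). So far $q$ was arbitrary.

Finally, assume iii) and $q\geq h$. By Corollary~\ref{c:classification}, $x=1$. Statement 2) of Lemma~\ref{l:core} then shows that $\delta(J)=J$. So $Y(u)$ is the finite set of $F$-fixed points of $G/\Pa_J$. The irreducible variety $X(u)$ maps onto this set, by $G^F$-equivariance, so the set is a single point. It contains both $\Pa_J$ and $\overline{w_0}\Pa_J$. Hence $w_0\in W_J$ and $J=\Delta$.
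\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:types}]
1) We have to show that $w_0$ is the only rational element. For $\delta=\id$ this is part of \cite[Theorem~2.14]{vol}. The following argument works for every $\delta$.

Suppose that $u\neq w_0$ is rational, and choose it of maximal length among such elements. Let $A:=\{\alpha\in\Delta\mid\hat u(\alpha)<0\}$, a proper subset of $\Delta$. Since $Q(u)$ is acyclic, some vertex $\alpha'\notin A$ has all its arrows ending in $A$. Then $\hat u(\alpha')$ is a positive root of $\Pi_A$. It follows that $\hat u^{-1}(\alpha)>0$ for some $\alpha\in A$.

For this $\alpha$, the element $s_\alpha u$ is longer than $u$. Also $\hat u(\alpha)\neq-\alpha$, so $s_\alpha\hat u(\alpha)<0$. Thus no arrow starts at $\alpha$ in $Q(u)$ or in $Q(s_\alpha u)$, and the two graphs agree on $\Delta\setminus\{\alpha\}$. So $s_\alpha u$ is rational, and by maximality $s_\alpha u=w_0$. But then $\hat u=-s_\alpha$ fixes $\alpha$, which contradicts $\alpha\in A$.

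2) Write $u=ax$ with $a\in W_J$. The supports $A$ of $a$ and $A'$ of $x$ partition $\Delta$. For $\alpha\in A\subseteq J$ we have $[x(\alpha):\alpha]=1$, so $x(\alpha)=\alpha$ by statement 2) of Lemma~\ref{l:core}. Since $x$ is a Coxeter element of $W_{A'}$, it fixes only vectors orthogonal to $A'$. Hence $A$ is orthogonal to $A'$, and one of the two sets is empty.

If $A$ is empty, then $d=0$ and $X(u)$ is of general type. If $A'$ is empty, then $J=\Delta$ and $u$ is rational. By Proposition~\ref{p:compare} and \cite[Proposition~2.15]{vol}, the only rational Coxeter elements are $(s_1\cdots s_r)^{\pm1}$ in type $A_r$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm3} (Torus coverings)}{Torus coverings}}
Let $Z$ be the compactification of $X(u)$, and set $D':=D(\lambda_u)$. By \eqref{eq:average} and periodicity, the coefficients of $D'$ satisfy
\begin{equation*}
\langle\lambda_u,\beta_i^\vee\rangle>\frac{q-1}{q}\Bigl(1-\frac{h-1}{q-1}\Bigr)\geq0 .
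\end{equation*}
By \eqref{eq:divisors}, $K_Z+D-\frac12D'\sim_{\mathbb{Q}}\frac{q-1}{2}L(\rho)$. So, for a sufficiently divisible $m$, the sections of $m(K_Z+D-\frac12D')$ define a birational map on each component of $Z$. We regard these sections as rational pluricanonical forms. Since $\widetilde X(u)\to X(u)$ is finite and \'etale, it suffices to show that their pullbacks are regular on every model $U$ of a component of $\widetilde X(u)$.

Let $E\subset U$ be a prime divisor. Shrinking $U$ around the generic point of $E$, we may assume that $f:U\dashrightarrow Z$ is a morphism. If $f(E)\not\subseteq D$, regularity along $E$ is clear. Assume that $f(E)\subseteq D$, so that $\ord_Ef^*D'>0$. We claim that
\begin{equation}\label{eq:integrality}
\ord_Ef^*D'\in(q-1)\mathbb{Z}.
\end{equation}

For an integral weight $\mu$, the pullback of $\Oo(\mu)$ to $G/\N_+$ has the nowhere vanishing $G$-invariant section $e_\mu:g\N_+\mapsto[g,1]$. It gives a rational section of $f^*b_0^*\Oo(\mu)$, whose order along $E$ is an integer $o(\mu)$ that depends additively on $\mu$.

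By \eqref{eq:telescope} with $y=u$, the bundle $b_n^*\Oo(\delta(\mu))\otimes b_0^*\Oo(-\hat u(\mu))$ on $\mathcal{Z}$ has a rational section $\sigma_\mu$ with divisor $\sum_i\langle\mu,\beta_i^\vee\rangle\mathcal{D}_i$. This section is $G$-invariant, because its divisor is $G$-stable, $\mathcal{Z}$ is projective and irreducible, and $G$ has no nontrivial characters. The pairs $(g_0\N_+,g_n\N_+)$ with $g_0^{-1}g_n\in\N_+\overline{u}\N_+$ form a single $G$-orbit, which maps to the complement of the $\mathcal{D}_i$ in $\mathcal{Z}$. On this orbit, the invariant sections $\sigma_\mu$ and $e_{\delta(\mu)}(g_n)\otimes e_{-\hat u(\mu)}(g_0)$ are proportional. Setting $g_n=F(g_0)$, we see that $\sigma_\mu$ pulls back to a nonzero constant multiple of $e_{q\mu-\hat u(\mu)}$ on $\widetilde X(u)$. Hence
\begin{equation*}
\ord_Ef^*D(\mu)=o(q\mu-\hat u(\mu)).
\end{equation*}
By linearity this holds for rational weights as well. For $\mu=\lambda_u$ the right-hand side is $(q-1)\,o(\rho)$, which proves \eqref{eq:integrality}.

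It follows that $\ord_Ef^*D'\geq q-1\geq2$. A local generator of $\omega_Z(D)$ is a wedge product of regular and logarithmic $1$-forms, so its pullback has at most a simple pole along $E$. The pullback of a section of $m(K_Z+D-\frac12D')$ therefore has order at least
\begin{equation*}
-m+\tfrac m2\ord_Ef^*D'\geq0
\end{equation*}
along $E$. \qed

\end{document}
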